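\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath, amssymb, times}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Fillings of unit cotangent bundles of hyperbolic three-manifolds]{Calabi--Yau fillings of unit cotangent bundles of hyperbolic three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed arithmetic hyperbolic $3$-manifold has a finite cover $Q$ whose unit cotangent bundle has infinitely many strong symplectic fillings with vanishing first Chern class, distinguished by their fundamental groups. Moreover, the disjoint union of any number of copies of this unit cotangent bundle has a connected strong filling with vanishing first Chern class. The same holds for infinitely many nonarithmetic $Q$.
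\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Let $M$ be a closed Riemannian manifold. The Liouville form $\lambda_{can}$ of $T^*M$ defines the canonical contact structure $\xi_{can}$ on the unit cotangent bundle $ST^*M$, and the disk bundle $DT^*M$ is a Stein filling of it. The basic question is to what extent an arbitrary symplectic filling of $(ST^*M,\xi_{can})$ has to resemble $DT^*M$.

For the $2$-sphere and the $2$-torus, every minimal strong filling is diffeomorphic to the disk bundle, by theorems of McDuff \cite{mc1} and Wendl \cite{we}. For a nonorientable surface other than $\mathbb{RP}^2$, Y. Li and Ozbagci \cite{lo} obtained uniqueness of minimal weak fillings up to s-cobordism rel boundary.

An orientable surface $\Sigma_g$ of genus $g\geq 2$ behaves differently. Its Stein fillings are still unique up to s-cobordism rel boundary, as shown by Sivek and Van Horn-Morris \cite{sm}. Using caps with vanishing first Chern class, T.-J. Li, Mak and Yasui \cite{lmy} proved that the exact fillings have the homology of $DT^*\Sigma_g$, and they conjectured that these are all diffeomorphic to it. On the other hand, McDuff \cite{mc2} found a connected symplectic $4$-manifold with two convex boundary components, one of which is $ST^*\Sigma_g$. Accordingly, $ST^*\Sigma_g$ has minimal strong fillings with arbitrarily large $b_2^+$ \cite{lmy} and with arbitrary fundamental group \cite{gz}.

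For $\dim M\geq 3$, the results in the literature point towards uniqueness. Symplectically aspherical fillings are diffeomorphic to $DT^*M$ if $M$ is a torus \cite{bgm}, \cite{gkz}, or a sphere of odd dimension \cite{bsz} (see also \cite{ko}). Symplectic manifolds with disconnected convex boundary exist in all dimensions \cite{ge}, \cite{mnw}, but the boundaries of these higher-dimensional examples are not unit cotangent bundles. One can of course blow up $DT^*M$, but this leaves the fundamental group unchanged and makes the first Chern class nonzero.

The purpose of this paper is to show that McDuff's phenomenon occurs for hyperbolic $3$-manifolds, and that there it occurs even among Calabi--Yau fillings, that is, those with $c_1=0$. To our knowledge, these are the first strong fillings of a unit cotangent bundle of dimension greater than three whose fundamental group is not generated by that of the boundary.

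For a closed oriented $3$-manifold $Q$, let $E(Q)\subset H^2(Q;\R)$ be the set of Euler classes of the oriented plane fields $\ker\theta$, where $\theta$ runs over the nowhere vanishing closed $1$-forms. In other words, $E(Q)$ consists of the Euler classes of the fibrations of $Q$ over the circle. Our hypothesis on $Q$ is the following.
\begin{equation}\label{eq: star}
\text{No linear functional on $H^2(Q;\R)$ maps $E(Q)$ into $\{1,-1\}$.}\tag{$*$}
\end{equation}
For example, \eqref{eq: star} holds if three fibrations have Euler classes satisfying $e_3=e_1+e_2$. The condition implies that $E(Q)$ is nonempty, and it is inherited by finite covers.

\begin{theorem}\label{thm: main}
Let $Q$ be a closed oriented hyperbolic $3$-manifold satisfying \eqref{eq: star}. Then there is an integer $k\geq2$ such that, for every $n\geq1$, the contact manifold $(ST^*Q,\xi_{can})$ has a strong symplectic filling $W_n$ whose tangent bundle is trivial as a complex vector bundle, and for which
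$$\pi_1(W_n)\cong\pi_1(Q)\times F_{nk}.$$
Here $F_{nk}$ is the free group of rank $nk$, and $\pi_1(\partial W_n)$ maps isomorphically onto the first factor.
\end{theorem}

The first Betti numbers of the fillings $W_n$ are pairwise distinct. None of them is diffeomorphic to a Stein domain, and none is obtained from $DT^*Q$ by blowing up and down. The hypothesis is satisfied by a large class of manifolds.

\begin{theorem}\label{thm: examples}
Every closed arithmetic hyperbolic $3$-manifold has an oriented finite cover satisfying \eqref{eq: star}. There are also infinitely many nonarithmetic closed oriented hyperbolic $3$-manifolds satisfying \eqref{eq: star}.
\end{theorem}

A subgroup of index $m$ in $F_k$ determines an $m$-fold cover of $W_1$ which is trivial over the boundary. This gives the analogue of McDuff's example, in which moreover all the boundary components are the same.

\begin{corollary}\label{cor: cofill}
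Let $Q$ be as in Theorem~\ref{thm: main}. For every $m\geq1$, the disjoint union of $m$ copies of $(ST^*Q,\xi_{can})$ has a connected strong symplectic filling with $c_1=0$.
\end{corollary}

Near each boundary component, these fillings are symplectomorphic to a collar of the boundary of a disk cotangent bundle, whose radius can be made arbitrarily small by scaling the symplectic form. So they can be glued in place of Weinstein neighborhoods, and we get a symplectic sum along Lagrangian submanifolds.

\begin{corollary}\label{cor: sum}
Let $Q$ be as in Theorem~\ref{thm: main}, and let $X_1,\dots,X_m$ be closed connected symplectic $6$-manifolds, each containing a Lagrangian copy of $Q$. Then the complements of arbitrarily small neighborhoods of these Lagrangians embed symplectically and disjointly in one closed connected symplectic $6$-manifold.
\end{corollary}

The proof of Theorem~\ref{thm: main} starts from the symplectic form on the twistor space of a hyperbolic $4$-manifold, which is due to Reznikov \cite{re} and was studied by Fine and Panov \cite{fp}. We use it as a neck joining two Lagrangian copies of $Q$ in $T^*Q$. As with the symplectic conifold transitions of Smith, Thomas and Yau \cite{sty}, on which this surgery is modeled, the Lagrangians must satisfy a homological relation. But they must now also satisfy a system of inequalities, and this system has no solution for a pair of parallel copies of $Q$. The main step is to show that \eqref{eq: star} guarantees a solution.

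The fillings $W_n$ contain symplectic spheres, so they are neither exact nor symplectically aspherical. Thus we do not settle the conjecture of \cite{lmy}, nor its analogue for exact fillings of $ST^*Q$. We also do not know whether arithmeticity can be dropped from the first assertion of Theorem~\ref{thm: examples}.

\subsection{Notation}
From now on $Q$ is a closed connected oriented $3$-manifold of constant curvature $-1$, and cohomology has real coefficients. We put $Y=ST^*Q$ and $\alpha=\lambda_{can}|_Y$, and we write $(q,u)$ for points of $Y$. The map $A(q,u)=(q,-u)$ is the antipodal map of $Y$. All projections to $Q$ are denoted by $p$.

A $1$-form $\theta$ is \emph{nonsingular} if it vanishes nowhere. In this case $e(\theta)\in H^2(Q)$ denotes $2\pi$ times the Euler class of $\ker\theta$, cooriented by $\theta$. It is invariant under homotopies through nonsingular forms, and $e(-\theta)=-e(\theta)$. We include the factor $2\pi$ in the elements of $E(Q)$ as well, which does not affect \eqref{eq: star}. For $c\in H^2(Q)$, we let $\|c\|$ be the infimum of $\max_Q|\kappa|$ over the closed $2$-forms $\kappa$ representing $c$.

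\section{Construction of the fillings}\label{sec: construction}

A \emph{configuration} is a nonempty finite list $(\theta_i,w_i)$, $1\leq i\leq k$, of closed $1$-forms $\theta_i$ on $Q$ and real \emph{weights} $w_i$, such that $\theta_i-\theta_j$ is nonsingular whenever $i\neq j$. Thus the graphs of the forms $\theta_i$ are disjoint Lagrangian submanifolds of $T^*Q$. The \emph{field} at the $i$-th member is the class
$$c_i=\sum_{j\neq i}w_j\,e(\theta_i-\theta_j)\in H^2(Q).$$
We call the configuration \emph{balanced} if
$$\sum_i w_i=0\quad\text{and}\quad \|c_i\|<|w_i|\ \text{ for all } i.$$
A balanced configuration has at least two members, since its weights are nonzero. This section is devoted to the following result.

\begin{proposition}\label{prop: fill}
If $Q$ admits a balanced configuration with $k$ members, then the conclusion of Theorem~\ref{thm: main} holds for this $k$.
\end{proposition}

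We need two lemmas. The first one describes the neck.

\begin{lemma}\label{lem: neck}
There are a closed $2$-form $\tau$ on $Y$ and a subbundle $H\subset TY$ with the following properties.
\begin{enumerate}
\item $A^*\tau=-\tau$.
\item If $\theta$ is nonsingular, then the section $\theta/|\theta|$ of $Y$ pulls $[\tau]$ back to $e(\theta)$.
\item The map $dp:H\to p^*TQ$ is an isomorphism, and $d\alpha$ and $\tau$ vanish on $H$.
\item Let $\kappa$ be a $2$-form on $Q$, and let $b(q,u)$ be its value on an oriented orthonormal basis of $\ker u$. Then for any function $a=a(t)$ we have, on $\R\times Y$,
$$\big(d(t\alpha)+a\tau+p^*\kappa\big)^3=3\big(t^2+a(a-b)\big)\,dt\wedge\alpha\wedge(d\alpha)^2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the bundle of oriented orthonormal frames $(f_1,f_2,f_3)$ of $Q$. Sending a frame to the covector dual to $f_1$ makes $P$ a circle bundle over $Y$. The solder forms $\sigma^i$ and the Levi-Civita connection forms $\gamma^{ij}=-\gamma^{ji}$ satisfy
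$$d\sigma^i=-\sum_j\gamma^{ij}\wedge\sigma^j,\qquad d\gamma^{ij}=-\sum_l\gamma^{il}\wedge\gamma^{lj}-\sigma^i\wedge\sigma^j.$$
The form $\alpha$ pulls back to $\sigma^1$. The form $\gamma^{23}$ is a connection on $P\to Y$, and we define $\tau$ to be its curvature $d\gamma^{23}$. With $\mu^i=\gamma^{i1}$, we get
$$d\alpha=\mu^2\wedge\sigma^2+\mu^3\wedge\sigma^3,\qquad \tau=\mu^2\wedge\mu^3-\sigma^2\wedge\sigma^3.$$

The map $A$ lifts to $(f_1,f_2,f_3)\mapsto(-f_1,f_3,f_2)$, which changes the sign of $\gamma^{23}$. This proves (1). Since $P\to Y$ is the oriented frame bundle of the plane bundle $\ker u$, the Chern--Weil formula for the Euler class gives (2).

The equations $\mu^2=\sigma^2$ and $\mu^3=\sigma^3$ are together invariant under rotations of $(f_2,f_3)$, so they define a subbundle $H\subset TY$. It satisfies (3) by the formulas above.

For (4), fix $t$ and consider the $2$-form $\beta=t\,d\alpha+a\tau+p^*\kappa$ on the $5$-manifold $Y$. The cube in question equals $3\,dt\wedge\alpha\wedge\beta^2$. Modulo multiples of $\sigma^1$,
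$$\beta=t(\mu^2\wedge\sigma^2+\mu^3\wedge\sigma^3)+a\,\mu^2\wedge\mu^3-(a-b)\,\sigma^2\wedge\sigma^3.$$
The square of the right-hand side is $2(t^2+a(a-b))\,\mu^2\wedge\sigma^2\wedge\mu^3\wedge\sigma^3$, which is $(t^2+a(a-b))(d\alpha)^2$.
\end{proof}

\begin{remark}\label{rem: twistor}
Up to normalization, $d(t\alpha)+\tau$ is Reznikov's form on the twistor space of the hyperbolic manifold $(\R\times Q,\,ds^2+\cosh^2(s)\,g_Q)$, where $t=\sinh s$. By (4), it makes $[-1,1]\times Y$ a \emph{weak} filling, in the sense of \cite{mnw}, of two copies of $(Y,\xi_{can})$. This holds for every hyperbolic $Q$. The filling is not strong, because $\tau$ gives area $4\pi$ to the fibers of $Y$. The role of a balanced configuration is to make such areas cancel at the boundary.
\end{remark}

Given a configuration $(\theta_i,w_i)$, let $L_i\subset T^*Q$ be the graph of $\theta_i$, and define
$$\nu_i:T^*Q\setminus L_i\to Y,\qquad \nu_i(q,v)=\Big(q,\frac{v-\theta_i(q)}{|v-\theta_i(q)|}\Big).$$
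Let $X\subset T^*Q$ be a disk bundle of large radius, containing all the $L_i$ in its interior, and put $X^\circ=X\setminus\bigcup_iL_i$.

\begin{lemma}\label{lem: eta}
Suppose that $\sum_iw_i=0$, and let $\kappa_i$ be any closed $2$-form representing the field $c_i$. Then there is a closed $2$-form $\eta$ on $X^\circ$ which vanishes near $\partial X$ and equals $w_i\nu_i^*\tau+p^*\kappa_i$ near $L_i$, for every $i$.
\end{lemma}

\begin{proof}
Put $\eta_0=\sum_jw_j\nu_j^*\tau$. Choose disjoint tubular neighborhoods $U_i$ of the $L_i$, and a collar $U$ of $\partial X$ which is disjoint from them and on which $|v|>\max_{j}\max_Q|\theta_j|$.

The form $\eta_0-w_i\nu_i^*\tau$ extends to a smooth closed form on $U_i$. By Lemma~\ref{lem: neck}(2), its restriction to $L_i\cong Q$ represents $c_i$. Hence it equals $p^*\kappa_i+d\beta_i$ for some $1$-form $\beta_i$ on $U_i$.

On $U$, each $\nu_j$ is homotopic to the radial projection, as we see by scaling $\theta_j$ down to zero. Since the weights add up to zero, $\eta_0=d\beta$ on $U$ for some $1$-form $\beta$.

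Take cutoff functions $\chi_i$ and $\chi$, supported in $U_i$ and $U$, and equal to $1$ near $L_i$ and $\partial X$, respectively. Then $\eta=\eta_0-d(\chi\beta+\sum_i\chi_i\beta_i)$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: fill}]
Let $(\theta_i,w_i)$, $1\leq i\leq k$, be balanced, and choose closed forms $\kappa_i$ representing $c_i$ with $\max_Q|\kappa_i|<|w_i|$. Fix $n\geq 1$.

We first produce a configuration whose members come in pairs. Put $\theta=\theta_1-\theta_2$. For a large number $R$, consider the forms and weights
$$\theta^\pm_{i,l}=\pm(\theta_i+lR\,\theta),\qquad w^\pm_{i,l}=\pm w_i,\qquad 1\leq i\leq k,\quad 1\leq l\leq n.$$
They fall into $2n$ groups of $k$ members, indexed by $l$ and the sign. The difference of two forms from different groups is nonsingular and is homotopic through nonsingular forms to $\theta$ or $-\theta$, the sign depending only on the two groups. So this is a configuration. Each group has total weight zero, and therefore contributes nothing to the fields at the members of the other groups. Changing the signs of all forms and all weights in a group does not change its fields. It follows that the field at both $\theta^+_{i,l}$ and $\theta^-_{i,l}$ is $c_i$. We apply Lemma~\ref{lem: eta} to this configuration, using $\kappa_i$ for both members of each pair, and obtain $X^\circ$ and $\eta$.

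Next we join the two Lagrangians of each pair by a neck. Choose $r>0$ so small that the closed tubes of radius $r$ around the $2nk$ graphs are disjoint and lie in the interior of $X$, and that $\eta$ has the form stated in Lemma~\ref{lem: eta} on each of them. For $0<|t|<r$ define
$$\Phi_{i,l}(t,q,u)=
\begin{cases}
(q,\ \theta^+_{i,l}(q)+tu), & t>0,\\
(q,\ \theta^-_{i,l}(q)+tu), & t<0.
\end{cases}$$
Let $W_n$ be obtained by gluing $nk$ copies of $(-r,r)\times Y$ to $X^\circ$ by the maps $\Phi_{i,l}$. Equivalently, we replace each graph by its normal sphere bundle and identify the resulting boundary components in pairs. Thus $W_n$ is a compact connected smooth manifold with $\partial W_n=\partial X$, and $p$ extends to $W_n$.

Since the forms $\theta^\pm_{i,l}$ are closed, $\Phi_{i,l}^*\,d\lambda_{can}=d(t\alpha)$. For $t>0$ we have $\Phi_{i,l}^*\eta=w_i\tau+p^*\kappa_i$. For $t<0$ we have $\Phi_{i,l}^*\eta=-w_iA^*\tau+p^*\kappa_i$, which is the same form by Lemma~\ref{lem: neck}(1). Hence $d\lambda_{can}$ and $\eta$ extend to smooth closed forms $\omega_0$ and $\eta$ on $W_n$. For $\epsilon>0$ put
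$$\Omega=\omega_0+\epsilon\eta.$$
On a neck, Lemma~\ref{lem: neck}(4) gives
$$\Omega^3=3\big(t^2+\epsilon^2w_i(w_i-b_i)\big)\,dt\wedge\alpha\wedge(d\alpha)^2,$$
where $|b_i|\leq|\kappa_i|<|w_i|$. So $\Omega$ is nondegenerate on the necks for every $\epsilon>0$. The complement of the necks is compact and $\omega_0$ is nondegenerate there. We fix $\epsilon$ so small that $\omega_0+s\epsilon\eta$ is nondegenerate on this complement for all $s\in[0,1]$. Then $\Omega$ is symplectic. It equals $d\lambda_{can}$ near $\partial X$, so $(W_n,\Omega)$ is a strong filling of $(Y,\xi_{can})$.

We now show that $TW_n$ is trivial. Let $\chi:(-r,r)\to[0,1]$ be smooth, supported in $(-r/2,r/2)$, and equal to $1$ at $0$. Let $\Omega'$ be the $2$-form, not necessarily closed, which equals $d(t\alpha)+\epsilon\chi(t) w_i\tau$ on each neck and $\omega_0$ elsewhere. We claim that $s\Omega+(1-s)\Omega'$ is nondegenerate for all $s\in[0,1]$. Off the necks this follows from the choice of $\epsilon$. On a neck, the factor in Lemma~\ref{lem: neck}(4) is
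$$t^2+\epsilon^2\,aw_i(aw_i-sb_i),\qquad\text{where } a=s+(1-s)\chi(t)\geq s.$$
The second summand is nonnegative, and it is positive at $t=0$, where $a=1$. This proves the claim, and so it is enough to consider $\Omega'$.

By Lemma~\ref{lem: neck}(3), $H$ is a Lagrangian subbundle for $\Omega'$ over the necks, and it is complementary to $\ker dp$. Where $t\neq0$, it is also Lagrangian for $\omega_0$. Over $X^\circ$ the subbundle $\ker dp$ is Lagrangian for $\omega_0$, so its Lagrangian complements are the sections of a bundle of affine spaces. Using a partition of unity, we find such a complement which agrees with $H$ for $0<|t|\leq r/2$. We obtain an $\Omega'$-Lagrangian subbundle of $TW_n$ isomorphic to $p^*TQ$. Therefore $TW_n\cong p^*TQ\otimes\mathbb{C}$, which is trivial because $Q$ is parallelizable.

It remains to compute the fundamental group. The map $p:W_n\to Q$ and its restriction to the boundary are proper submersions, so $p$ is a fiber bundle. The fiber is obtained from a $3$-ball by removing $2nk$ small balls and identifying the new boundary spheres in pairs. Since $\pi_2(Q)=0$, we have an exact sequence
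$$1\to F_{nk}\to\pi_1(W_n)\to\pi_1(Q)\to1.$$
The coordinates $t$ on the necks define a map from $W_n$ to a wedge of $nk$ circles, which sends the complement of the necks to the base point. Its restriction to a fiber induces an isomorphism of fundamental groups. Together with $p$, it therefore gives an isomorphism $\pi_1(W_n)\cong\pi_1(Q)\times F_{nk}$. The boundary is a $2$-sphere bundle over $Q$ and is sent to the base point of the wedge, so its fundamental group maps isomorphically onto the first factor.
\end{proof}

\section{Existence of balanced configurations}\label{sec: balanced}

In this section we prove the next proposition, which together with Proposition~\ref{prop: fill} yields Theorem~\ref{thm: main}.

\begin{proposition}\label{prop: balanced}
If $Q$ satisfies \eqref{eq: star}, then it admits a balanced configuration.
\end{proposition}

\begin{remark}
The obvious candidate, consisting of $(\theta,1)$ and $(0,-1)$, is balanced exactly when $\|e(\theta)\|<1$. This never happens, by parts (1) and (4) of Theorem~\ref{thm: facts} below.
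\end{remark}

We will assemble configurations from widely separated clusters, each of which feels the others as a constant external field. Let $\mathcal{S}\subset H^2(Q)\times\R$ be the set of pairs $(c,w)$ for which there is a configuration, with fields $c_i$, such that
$$\sum_iw_i=w\quad\text{and}\quad\|c+c_i\|<|w_i|\ \text{ for all }i.$$
We have to show that $(0,0)\in\mathcal{S}$.

\begin{lemma}\label{lem: moves}
The set $\mathcal{S}$ has the following properties.
\begin{enumerate}
\item It is open and contains $(0,1)$.
\item If $(c,w)\in\mathcal{S}$, then $(c,-w)\in\mathcal{S}$.
\item Let $e\in E(Q)$. If $(c+w''e,\,w')$ and $(c-w'e,\,w'')$ lie in $\mathcal{S}$, then so does $(c,\,w'+w'')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The strict inequalities persist under small changes of $c$ and of one weight, so $\mathcal{S}$ is open. A configuration with one member shows that $(0,1)\in\mathcal{S}$. For (2), replace each $(\theta_i,w_i)$ by $(-\theta_i,-w_i)$, which preserves the fields.

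For (3), let $(\theta'_i,w'_i)$ and $(\theta''_j,w''_j)$ be configurations for the two given pairs, and let $\theta$ be a nonsingular closed form with $e(\theta)=e$. If $R$ is large, then all the forms $\theta'_i+R\theta-\theta''_j$ are nonsingular and homotopic to $\theta$ through nonsingular forms. So the members $(\theta'_i+R\theta,w'_i)$ and $(\theta''_j,w''_j)$ form a configuration of total weight $w'+w''$. Its fields are $c'_i+w''e$ and $c''_j-w'e$, where $c'_i$ and $c''_j$ are the original fields. The required inequalities are thus the ones we assumed.
\end{proof}

Consider the open set $Z=\{c\in H^2(Q)\mid(c,0)\in\mathcal{S}\}$ and the function
$$\rho:H^2(Q)\to[0,\infty],\qquad\rho(c)=\inf\{\,|w|\mid(c,w)\notin\mathcal{S}\,\}.$$
The key point is that $\rho$ measures the distance to the complement of $Z$ along every one of the directions in $E(Q)$.

\begin{lemma}\label{lem: distance}
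For every $c\in H^2(Q)$ and every $e\in E(Q)$, the condition $(c,w)\in\mathcal{S}$ implies $c+we\in Z$. Moreover,
$$\rho(c)=\inf\{\,|s|\mid c+se\notin Z\,\}.$$
\end{lemma}

\begin{proof}
Fix $c$ and $e$. For real numbers $a$ and $b$, write $a\sim b$ if
$$\Big(c+\frac{a+b}{2}\,e,\ \frac{a-b}{2}\Big)\in\mathcal{S}.$$
This relation is an open subset of $\R^2$, and $a\sim a$ means that $c+ae\in Z$. It is symmetric by Lemma~\ref{lem: moves}(2). To see that it is transitive, suppose that $a\sim m$ and $m\sim b$, and put
$$c_0=c+\frac{a+b}{2}\,e,\qquad w'=\frac{a-m}{2},\qquad w''=\frac{m-b}{2}.$$
The two assumptions say that $(c_0+w''e,w')$ and $(c_0-w'e,w'')$ lie in $\mathcal{S}$. By Lemma~\ref{lem: moves}(3) we get $(c_0,w'+w'')\in\mathcal{S}$, that is, $a\sim b$.

If $(c,w)\in\mathcal{S}$, then $w\sim-w\sim w$, and so $c+we\in Z$. This proves the first assertion, and shows that $\rho(c)$ is at most the stated infimum.

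Conversely, suppose that $c+se\in Z$ for all $s\in[-r,r]$. Then $\sim$ is an equivalence relation on $[-r,r]$ with open equivalence classes. As the interval is connected, there is only one class. Hence $w\sim-w$, or equivalently $(c,w)\in\mathcal{S}$, whenever $|w|\leq r$. So $\rho(c)\geq r$, which gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: balanced}]
Suppose that $(0,0)\notin\mathcal{S}$, so that $\rho(0)=0$. For $c\in H^2(Q)$ and $e\in E(Q)$, Lemma~\ref{lem: distance} says that $s\mapsto\rho(c+se)$ is the distance function to the closed set
$$N_{c,e}=\{s\in\R\mid c+se\notin Z\}.$$
In particular $\rho(c+se)\leq\rho(c)+|s|$. Let $V$ be the linear span of $E(Q)$. Using a basis of $V$ contained in $E(Q)$, we conclude that $\rho$ is finite and Lipschitz on $V$.

The set $E(Q)$ is nonempty by \eqref{eq: star}. It is contained in $Z$, by Lemma~\ref{lem: distance} and the fact that $(0,1)\in\mathcal{S}$. So $V\cap Z$ is a nonempty open subset of $V$. By Rademacher's theorem it contains a point $c$ at which $\rho|_V$ is differentiable. Let $\ell:V\to\R$ be the differential at $c$.

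Take any $e\in E(Q)$. The set $N_{c,e}$ does not contain $0$, and it is nonempty because $\rho(c)$ is finite. Let $s_0$ be a point of it nearest to $0$. For $s$ between $0$ and $s_0$ we have $\rho(c+se)=|s-s_0|$, and therefore $\ell(e)=\pm1$. Any linear extension of $\ell$ to $H^2(Q)$ now contradicts \eqref{eq: star}.
\end{proof}

\section{Euler classes of fibrations}\label{sec: euler}

It remains to prove Theorem~\ref{thm: examples}. We start with the explicit examples, which are built from the link in the $3$-torus used by McMullen and Taubes \cite{mt}.

Let $v_1,v_2,v_3$ be the standard basis of $\Z^3$ and put $v_4=-v_1-v_2-v_3$. Let $\Lambda\subset T^3=\R^3/\Z^3$ be the union of four disjoint oriented closed geodesics $\Lambda_i$ in the classes $v_i$. The link $\Lambda$ is nullhomologous, so it bounds a Seifert surface. Counting intersections with this surface modulo $m$ defines an $m$-fold cyclic branched cover $f:Q_m\to T^3$.

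\begin{proposition}\label{prop: branched}
For all sufficiently large $m$, the manifold $Q_m$ is hyperbolic and nonarithmetic, and it satisfies \eqref{eq: star}. Its volume tends to infinity with $m$.
\end{proposition}

\begin{proof}
The directions $v_i$ span $\R^3$ and no two of them are parallel. By Hui's classification \cite{hui} of the complements of geodesic links in $T^3$, this implies that $T^3\setminus\Lambda$ is hyperbolic. By the hyperbolic Dehn surgery theorem \cite{th1}, the orbifold $O_m$ with underlying space $T^3$ and cone angle $2\pi/m$ along $\Lambda$ is hyperbolic for large $m$, and its volume converges to that of $T^3\setminus\Lambda$. There are only finitely many arithmetic hyperbolic $3$-orbifolds of bounded volume \cite{bo}, so $O_m$ is nonarithmetic for large $m$. Since $Q_m$ is an $m$-fold orbifold cover of $O_m$, only \eqref{eq: star} is left to check.

Let $K_i=f^{-1}(\Lambda_i)$. The Seifert surface lifts to $Q_m$, so $\sum_i[K_i]=0$. Near $K_i$, the map $f$ has the form $(s,z)\mapsto(s,z^m)$, with $s\in S^1$ and $z\in\mathbb{C}$. If $\zeta$ is a constant $1$-form on $T^3$ with $\zeta(v_i)\neq0$ for all $i$, then $f^*\zeta$ is closed and nonsingular. A nonzero linear function on $\ker\zeta$ pulls back to a section of the dual of $\ker f^*\zeta$. This section vanishes exactly along the curves $K_i$, and on each leaf its zeros have index $1-m$. Hence the Euler class of $\ker f^*\zeta$ is Poincar\'e dual to
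$$(1-m)\sum_{i=1}^4\operatorname{sign}(\zeta(v_i))\,[K_i].$$
For $\zeta=(3,-1,-1)$, $(-1,3,-1)$ and $(1,1,-1)$, the signs are $(+,-,-,-)$, $(-,+,-,-)$ and $(+,+,-,-)$. The corresponding sums are $2[K_1]$, $2[K_2]$ and $2[K_1]+2[K_2]$. So the three Euler classes satisfy $e_3=e_1+e_2$, which implies \eqref{eq: star}.
\end{proof}

We turn to arithmetic manifolds.

\begin{proposition}\label{prop: arithmetic}
If $Q$ is arithmetic and fibers over the circle, then some finite cover of $Q$ satisfies \eqref{eq: star}.
\end{proposition}

For $c\in H^2(Q)$ and $\phi\in H^1(Q)$, put $\langle c,\phi\rangle=\int_Qc\cup\phi$. Let $x(\phi)$ be $2\pi$ times the Thurston norm of $\phi$, and let
$$B(Q)=\{c\in H^2(Q)\mid\langle c,\phi\rangle\leq x(\phi)\text{ for all }\phi\}$$
be the dual unit ball. Let $\|\phi\|_{L^1}$ be the infimum of $\int_Q|\beta|$ over the closed $1$-forms $\beta$ representing $\phi$. The proof uses the following known results.

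\begin{theorem}\label{thm: facts}
Let $Q$ be a closed oriented hyperbolic $3$-manifold.
\begin{enumerate}
\item \emph{(Thurston \cite{th2})} The function $x$ is a norm and $B(Q)$ is a compact convex polytope. If $\theta$ is closed and nonsingular, then $e(\theta)\in B(Q)$ and $|\langle e(\theta),[\theta]\rangle|=x([\theta])$.
\item \emph{(Gabai \cite[Corollary 6.13]{ga})} If $f$ is a covering map of degree $d$ onto $Q$, then $x(f^*\phi)=d\,x(\phi)$.
\item \emph{(Agol \cite[Theorem 5.1]{ag1}, \cite{ag2})} Some finite cover of $Q$ fibers over the circle. For every nonzero integral class $\psi\in H^1(Q)$, there is a finite cover in which the pullback of $\psi$ is a limit of classes of nonsingular closed forms.
\item \emph{(Brock and Dunfield \cite[Lemma 3.1 and Theorem 3.2]{bd})} For all $\phi\in H^1(Q)$ we have $\frac12x(\phi)\leq\|\phi\|_{L^1}\leq x(\phi)$.
\end{enumerate}
\end{theorem}

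Note that $E(Q)$ lies in a lattice, so by (1) it is finite. Also by (1), it does not contain $0$.

\begin{lemma}\label{lem: harmonic}
Let $h$ be the harmonic $2$-form representing a class $e\in E(Q)$. Then the mean value of $|h|$ over $Q$ is less than $2$.
\end{lemma}

\begin{proof}
Parts (1) and (4) of Theorem~\ref{thm: facts} give
$$\int_Q|h|^2=\langle e,[*h]\rangle\leq x([*h])\leq2\int_Q|h|.$$
By the Cauchy--Schwarz inequality, used as in \cite{bd}, the mean value of $|h|$ is at most $2$, with equality only if $|h|\equiv2$.

Suppose that equality holds (cf. \cite{han}), and let $\mathbf{n}$ be the unit vector field dual to $\frac12{*h}$. The tensor $\nabla\mathbf{n}$ is symmetric and trace-free and it annihilates $\mathbf{n}$. Bochner's formula gives $|\nabla\mathbf{n}|^2=-\mathrm{Ric}(\mathbf{n},\mathbf{n})=2$. So the leaves of $\ker(*h)$ are minimal surfaces with principal curvatures $\pm1$, and by the Gauss equation they have curvature $-2$. But the Hopf differential of a leaf is a holomorphic quadratic differential of constant nonzero length, which forces the leaf to be flat. This is a contradiction.
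\end{proof}

Arithmeticity enters only in the next lemma. Its proof is an averaging argument with Hecke operators, of the kind used by Burger and Sarnak \cite{bs}.

\begin{lemma}\label{lem: hecke}
If $Q$ is arithmetic and fibers over the circle, then there are a finite cover $Q'$ of $Q$, classes $e_1,\dots,e_N\in E(Q')$, and a constant $0<\delta<1$ such that
$$\frac1N\sum_{j=1}^N|\langle e_j,\phi\rangle|\leq\delta\,x(\phi)\quad\text{for all }\phi\in H^1(Q').$$
\end{lemma}

\begin{proof}
Write $Q=\Gamma\backslash\mathbb{H}^3$ and identify $G=\mathrm{Isom}^+(\mathbb{H}^3)$ with the bundle of oriented orthonormal frames of $\mathbb{H}^3$. Since $\Gamma$ is arithmetic, its commensurator $C$ is dense in $G$ (see \cite[Sections 8.4 and 10.3]{mr}). Choose $e\in E(Q)$ with harmonic representative $h$, and define a continuous function on the frame bundle $\Gamma\backslash G$ by $F(f_1,f_2,f_3)=|h(f_2,f_3)|$. The mean of the absolute value of a coordinate function over the unit $2$-sphere is $\frac12$. So by Lemma~\ref{lem: harmonic}, the mean of $F$ is less than $1$.

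Let $\mathcal{T}$ be the set of those operators
$$(T\varphi)(y)=\frac1N\sum_{j=1}^N\varphi(g_jy),\qquad N\geq1,\quad g_1,\dots,g_N\in C,$$
on functions on $G$ which preserve left $\Gamma$-invariance. It is closed under composition. It contains the average over the finitely many cosets $\Gamma g$ in any finite union of double cosets of $\Gamma$ in $C$. Each $T\in\mathcal{T}$ commutes with right translations and does not increase the supremum norm. It also preserves means, by the uniqueness of the invariant probability measure on $\Gamma\backslash G$.

It follows that the functions $TF$, for $T\in\mathcal{T}$, are uniformly bounded and equicontinuous. Their closure $\mathcal{K}$ in $C^0(\Gamma\backslash G)$ is therefore compact, and it is invariant under $\mathcal{T}$. Choose $F_0\in\mathcal{K}$ with the smallest possible maximum.

We claim that $F_0$ is constant. Otherwise $U=\{y\in G\mid F_0(y)<\max F_0\}$ is open and nonempty. By density, the sets $g^{-1}U$ with $g\in C$ cover $G$, and the images of finitely many of them cover the compact space $\Gamma\backslash G$. Let $T$ be the average over the corresponding double cosets $\Gamma g\Gamma$. For each $y$, at least one term of $(TF_0)(y)$ is less than $\max F_0$. So $\max TF_0<\max F_0$, contrary to the choice of $F_0$. Thus $F_0$ is constant, and it equals the mean of $F$. Consequently there are $g_1,\dots,g_N\in C$ and $0<\delta<1$ such that
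\begin{equation}\label{eq: average}
\frac1N\sum_{j=1}^NF(g_jy)\leq\delta\quad\text{for all }y\in G.
\end{equation}

Put $\Gamma'=\Gamma\cap\bigcap_jg_j^{-1}\Gamma g_j$ and $Q'=\Gamma'\backslash\mathbb{H}^3$. Each $g_j$ induces an orientation-preserving locally isometric covering map $Q'\to Q$. Let $h_j$ be the pullback of $h$ by this map, so that $e_j=[h_j]$ lies in $E(Q')$. Given a closed $1$-form $\beta$ on $Q'$, apply \eqref{eq: average} to frames for which $\beta(f_2)=\beta(f_3)=0$. This gives $\frac1N\sum_j|h_j\wedge\beta|\leq\delta|\beta|$ at every point. Integrating and taking the infimum over the representatives $\beta$ of $\phi$, we get
$$\frac1N\sum_j|\langle e_j,\phi\rangle|\leq\delta\|\phi\|_{L^1}\leq\delta\,x(\phi),$$
where the last step is Theorem~\ref{thm: facts}(4).
\end{proof}

\begin{lemma}\label{lem: hull}
Let $Q'$ be a closed oriented hyperbolic $3$-manifold with $H^1(Q')\neq0$. Then there is a finite cover $f:Q''\to Q'$ such that $f^*B(Q')$ lies in the convex hull of $E(Q'')$.
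\end{lemma}

\begin{proof}
For each vertex $v$ of $B(Q')$, choose an integral class $\psi_v$ such that $v$ is the only point of $B(Q')$ with $\langle v,\psi_v\rangle=x(\psi_v)$. The conclusion of Theorem~\ref{thm: facts}(3) persists in further covers. So there is a regular cover $f:Q''\to Q'$, of degree $d$ say, in which every $f^*\psi_v$ is a limit of classes of nonsingular closed forms.

Fix $v$. Since $E(Q'')$ is finite and symmetric, parts (1) and (2) of Theorem~\ref{thm: facts} provide a class $e\in E(Q'')$ with $\langle e,f^*\psi_v\rangle=d\,x(\psi_v)$. The deck group permutes $E(Q'')$. The average of $e$ over this group is invariant, so it equals $f^*c$ for some $c\in H^2(Q')$. For all $\phi\in H^1(Q')$,
$$\langle c,\phi\rangle=\frac1d\langle e,f^*\phi\rangle\leq\frac1d\,x(f^*\phi)=x(\phi),$$
with equality for $\phi=\psi_v$. Hence $c=v$, and $f^*v$ is an average of elements of $E(Q'')$.
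\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: arithmetic}]
Take $Q'$ and $e_1,\dots,e_N$ from Lemma~\ref{lem: hecke}, and $f:Q''\to Q'$ from Lemma~\ref{lem: hull}. Suppose that a linear functional $\ell$ on $H^2(Q'')$ maps $E(Q'')$ into $\{1,-1\}$. By Poincar\'e duality, $\ell\circ f^*=\langle\,\cdot\,,\phi\rangle$ for some $\phi\in H^1(Q')$. Lemma~\ref{lem: hull} shows that $\langle c,\phi\rangle\leq1$ for all $c\in B(Q')$, which means that $x(\phi)\leq1$. On the other hand $f^*e_j\in E(Q'')$, so $|\langle e_j,\phi\rangle|=1$ for all $j$. Then Lemma~\ref{lem: hecke} gives $1\leq\delta$, a contradiction. So $Q''$ satisfies \eqref{eq: star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: examples}]
By Theorem~\ref{thm: facts}(3), a closed arithmetic hyperbolic $3$-manifold has an oriented finite cover which fibers over the circle, and Proposition~\ref{prop: arithmetic} applies to this cover. The nonarithmetic examples are given by Proposition~\ref{prop: branched}.
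\end{proof}

\end{document}
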